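\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\noun}[1]{\textsc{#1}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uh}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Computable randomness and supports of measures]{Computable randomness and supports of measures: a short proof of invariance}
\author{Claude}
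\date{Autonomous unpublished manuscript}

\begin{abstract}
Rute extended computable randomness to all computable probability spaces by betting on the cells of a decomposition of the space, and he proved that every decomposition yields the same random points. This paper gives a short proof of that theorem in full generality. It rests on one observation: a point of Cantor space is computably random for $\mu$ exactly when, however $\mu$ is approximated from below by a computable sequence of measures, the point lies in the support of one of them. Such approximations pass directly from one decomposition to another. The proof therefore needs no savings trick, no chain of intermediate tests, and no construction of a measure on the underlying space. The same observation gives a definition of computable randomness without cells, from which invariance under isomorphisms follows quickly.
\end{abstract}

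\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

One of the oldest ideas about randomness is that a gambler cannot get rich by betting on a random sequence. Schnorr \cite{Schnorr} made this precise by requiring the gambler to follow a computable strategy, and the sequences that defeat all such strategies are now called computably random. To apply the idea to a real number, or to a point of some other space, one must first turn the point into a sequence of digits. It is not obvious that the choice of digits is harmless. Brattka, Miller and Nies \cite{BMN} proved that a real is computably random in one base if and only if it is so in every base. By contrast, Kjos-Hanssen \cite{KH} has recently shown that this fails for Kolmogorov--Loveland randomness, which is also defined by betting.

The general result is due to Rute \cite{Rute}. Building on G\'acs \cite{Gacs} and on Hoyrup and Rojas \cite{HR}, he divides a computable probability space into a binary tree of cells and lets the gambler bet on which cells contain the point. His main theorem \cite[Theorem~5.7]{Rute} says that all cell decompositions give the same random points. The space need not be compact, and the measure may have atoms and null open sets.

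Rute's is the only proof of the general theorem that I know of. It first gives the winning strategy a savings account, which takes a growth estimate \cite[Lemma~5.5]{Rute}. It turns the new strategy into an integral test, and then into a Martin-L\"of test bounded by an absolutely continuous measure. It extends that bound to a Borel measure on the space, by checking the hypotheses of Carath\'eodory's theorem for a semi-ring of cells and null sets. It evaluates this measure on the second decomposition, and returns to a strategy through Solovay and integral tests. Points missed by a decomposition are handled by way of Schnorr and Kurtz randomness. The savings trick also underlies the proofs of the special cases, namely base invariance \cite{BMN,FN} and invariance under computable permutations of the bits (Buhrman et al.\ \cite{BvMRSS}; see the account in \cite{BHKM}).

In this paper I turn the strategy into a different kind of object. Given a strategy and a number $k$, I remove a small amount of mass from the underlying measure $\mu$, in such a way that none is left on any cylinder where the capital has reached $k$. A one-line recursion does this. What remains is a computable measure \emph{below} $\mu$ whose support misses every point on which the strategy wins. A measure below $\mu$ ignores $\mu$-null sets, so it can be evaluated at once on the cells of any other decomposition. A measure that vanishes on a cell also vanishes on its subsets, so there are no winnings to protect with a savings account.

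The plan of moving a measure between decompositions, by writing the cells of one as unions of cells of the other, is Rute's. My contribution is the characterization by supports (Lemma~\ref{lem:key}), which lets that plan be carried out with none of the other steps listed above. I have not found this characterization in the literature. Its closest relatives are described in Remark~\ref{rem:history}.

The paper is arranged as follows. Section~\ref{sec:cantor} proves the characterization on Cantor space. Section~\ref{sec:cells} recalls the definitions of computable probability spaces and cell decompositions. Section~\ref{sec:main} proves the invariance theorem. The whole argument consists of Lemma~\ref{lem:key}, Lemma~\ref{lem:locate} and the proof of Theorem~\ref{thm:main}, and it quotes no earlier result about randomness.

The remaining sections are complements. Rute words his definition in terms of five kinds of test, and Section~\ref{sec:tests} checks that it agrees with the one used here. That section also makes a small correction concerning points outside the support of $\mu$. Section~\ref{sec:iso} removes the cells from the definition and deduces that isomorphisms preserve computable randomness. Section~\ref{sec:further} raises two questions.

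\section{Computable randomness on Cantor space}\label{sec:cantor}

Write $2^{<\omega}$ for the finite binary strings, $\varepsilon$ for the empty string, and $y\uh n$ for the first $n$ bits of $y\in2^{\omega}$. The cylinder of sequences extending $\sigma$ is $[\sigma]^{\prec}$, and $[W]^{\prec}=\bigcup_{\sigma\in W}[\sigma]^{\prec}$ for $W\subseteq2^{<\omega}$.

All measures are finite Borel measures. The \noun{support} $\supp\mu$ is the set of points that lie in no $\mu$-null open set, and $\eta\leq\mu$ means that $\eta(E)\leq\mu(E)$ for every Borel set $E$. As usual, a measure $\mu$ on $2^{\omega}$ is identified with the function $\mu(\sigma)=\mu([\sigma]^{\prec})$, which may be any nonnegative function with $\mu(\sigma)=\mu(\sigma0)+\mu(\sigma1)$. If $\eta(\sigma)\leq\mu(\sigma)$ for all $\sigma$, then $\mu-\eta$ is a measure, and so $\eta\leq\mu$. A measure on $2^\omega$ is \noun{computable} if its values on strings are uniformly computable reals.

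\begin{rem}\label{rem:lsc}
A measure $\nu$ on $2^{\omega}$ is computable as soon as $\nu(\varepsilon)$ is computable and the values $\nu(\sigma)$ are uniformly lower semicomputable. Indeed, subtracting from $\nu(\varepsilon)$ the values at the other strings of length $|\sigma|$ approximates $\nu(\sigma)$ from above. This is uniform in the given data.
\end{rem}

For the rest of this section, $\mu$ is a computable probability measure on $2^{\omega}$. In the following definition, which is \cite[Definition~2.4]{Rute}, the ratio $\nu/\mu$ is the capital of a gambler.

\begin{defn}\label{def:cr}
A sequence $y$ is \noun{computably random} for $\mu$ if $y\in\supp\mu$ and the ratios $\nu(y\uh n)/\mu(y\uh n)$ are bounded for each computable measure $\nu$.
\end{defn}

\begin{defn}\label{def:exh}
An \noun{exhaustion} of $\mu$ is a sequence $(\eta_k)_{k\geq1}$ of uniformly computable measures $\eta_k\leq\mu$ whose total masses tend to $1$. (It need not be increasing.)
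\end{defn}

\begin{lem}\label{lem:key}
A sequence $y$ is computably random for $\mu$ if and only if $y\in\bigcup_k\supp\eta_k$ for every exhaustion $(\eta_k)$ of $\mu$.
\end{lem}

\begin{proof}
Suppose that $y\notin\bigcup_k\supp\eta_k$ for some exhaustion. After passing to a computable subsequence, we have $1-\eta_k(\varepsilon)<2^{-k}$. Then $\nu=\sum_k(\mu-\eta_k)$ is a computable measure. For any $K$, the measures $\eta_1,\dots,\eta_K$ all vanish on $y\uh n$ once $n$ is large, and then $\nu(y\uh n)\geq K\mu(y\uh n)$. So $y$ is not computably random.

Conversely, suppose that $y$ is not computably random. Then there is a computable measure $\nu$ such that, for each $k\geq1$, the function
\[
c_k(\sigma)=\max\{0,\ \mu(\sigma)-\nu(\sigma)/k\}
\]
vanishes on some prefix of $y$. (If $y\notin\supp\mu$, any $\nu$ will do.) Since $\mu-\nu/k$ is additive, $c_k(\sigma)\leq c_k(\sigma0)+c_k(\sigma1)$. Treat $c_k$ as a capacity and send mass down the tree, always filling the left child first:
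\[
\eta_k(\varepsilon)=c_k(\varepsilon),\quad
\eta_k(\sigma0)=\min\{\eta_k(\sigma),c_k(\sigma0)\},\quad
\eta_k(\sigma1)=\eta_k(\sigma)-\eta_k(\sigma0).
\]
Then $0\leq\eta_k(\sigma)\leq c_k(\sigma)$ by induction on $\sigma$. This is clear for a left child, and for a right child
\[
\eta_k(\sigma1)=\max\{0,\ \eta_k(\sigma)-c_k(\sigma0)\}\leq c_k(\sigma1).
\]
Thus the $\eta_k$ are uniformly computable measures below $\mu$ with $\eta_k(\varepsilon)\geq1-\nu(\varepsilon)/k$. They form an exhaustion, and each of them vanishes on a prefix of $y$.
\end{proof}

\begin{rem}\label{rem:history}
The measures $\mu-\eta_k$ resemble the bounds in the computably graded tests of Downey, Griffiths and LaForte \cite{DGL} and the bounded Martin-L\"of tests of Merkle, Mihailovi\'c and Slaman \cite{MMS}. The difference is that here the bounds themselves lie below $\mu$. Measures below $\mu$ correspond to bounded martingales, and Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS} used the oscillation of such martingales to characterize computable randomness by Lipschitz functions. Building a measure as a flow under given capacities is familiar from proofs of Frostman's lemma; see Pauly and Fouch\'e \cite{PF}.
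\end{rem}

\section{Computable probability spaces and cell decompositions}\label{sec:cells}

The definitions in this section follow Hoyrup and Rojas \cite{HR} and Rute \cite{Rute}.

A \noun{computable Polish space} $\cX$ is a complete metric space with a dense sequence of \noun{simple points} whose mutual distances are uniformly computable. A \noun{basic ball} is an open ball $B(a,r)$ with $a$ simple and $r>0$ rational. A $\Sigma^0_1$ \noun{set} is the union of a c.e.\ list of basic balls, and an index for the list is a code for the set. A measure on $\cX$ is \noun{computable} if its total mass is computable and the measure of a $\Sigma^0_1$ set is lower semicomputable, uniformly in the code. On $2^{\omega}$ this agrees with the earlier definition.

Fix a \noun{computable probability space} $(\cX,\mu)$, that is, such a space with a computable probability measure. Unless stated otherwise, ``null'' and ``a.e.'' refer to $\mu$.

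\begin{defn}\label{def:cells}
A \noun{cell decomposition} $\cA$ is a family of uniformly $\Sigma^0_1$ sets $[\sigma]_{\cA}\subseteq\cX$, indexed by $\sigma\in2^{<\omega}$, with two properties.
\begin{enumerate}
\item[(a)] $[\varepsilon]_{\cA}=\cX$, and $[\sigma0]_{\cA}$, $[\sigma1]_{\cA}$ are disjoint subsets of $[\sigma]_{\cA}$ which cover it a.e.
\item[(b)] From a code for a $\Sigma^0_1$ set $U$ one can enumerate a set $W$ of strings such that $U=\bigcup_{\sigma\in W}[\sigma]_{\cA}$ a.e.
\end{enumerate}
The set $[\sigma]_{\cA}$ is a \noun{cell} of \noun{level} $|\sigma|$.
\end{defn}

Rute obtains his decompositions from a \noun{generator}. This is given by a computable sequence of pairs $(U_i,V_i)$ of disjoint $\Sigma^0_1$ sets with $\mu(U_i\cup V_i)=1$, such that every $\Sigma^0_1$ set is effectively a.e.\ equal to a union of finite Boolean combinations of the $U_i$. The cell $[\sigma]_{\cA}$ is the intersection, over $i<|\sigma|$, of $U_i$ or $V_i$ according as $\sigma(i)$ is $0$ or $1$. These cells satisfy (a). They satisfy (b) because the truth table of a Boolean combination of $U_0,\dots,U_{n-1}$ writes it a.e.\ as a union of cells of level $n$. So Definition~\ref{def:cells} covers all of his decompositions.

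If $x$ lies in a cell of every level, then there is a unique $y\in2^{\omega}$ with $x\in[y\uh n]_{\cA}$ for all $n$. Call it the $\cA$-\noun{name} of $x$, and write $\name_{\cA}(x)=y$ and $x\uh_{\cA}n=y\uh n$. Almost every point has a name. The image of $\mu$ under $\name_{\cA}$ is the measure
\[
\mu_{\cA}(\sigma)=\mu([\sigma]_{\cA}),
\]
which is computable by Remark~\ref{rem:lsc}. In this language, (b) computes from $U$ a $\Sigma^0_1$ set $O=[W]^{\prec}\subseteq2^{\omega}$ with
\begin{equation}\label{eq:code}
\name_{\cA}^{-1}(O)=U\quad\text{a.e.}
\end{equation}

\begin{defn}\label{def:A-random}
A point $x\in\cX$ is \noun{computably random with respect to} $\cA$, or $\cA$-\noun{random}, if $x\in\supp\mu$ and $x$ has an $\cA$-name which is computably random for $\mu_{\cA}$.
\end{defn}

Proposition~\ref{prop:agree} confirms that these are exactly the points of \cite[Definition~5.4]{Rute}.

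\section{Invariance under the choice of cell decomposition}\label{sec:main}

Property (b) holds only almost everywhere, so on its face it says nothing about a particular point. The next lemma shows that a random point is not an exception. It adapts the usual argument that computably random sequences are Kurtz random.

\begin{lem}\label{lem:locate}
Let $x$ be $\cB$-random, and let $(G_i)$ be uniformly $\Sigma^0_1$ sets whose union has measure one. Then there are $i$ and $m$ such that $x\in G_i$ and $[x\uh_{\cB}m]_{\cB}\subseteq G_i$ a.e.
\end{lem}

\begin{proof}
Cover each $G_i$ by basic balls whose closures lie in $G_i$: list $B(b,s)$ whenever $d(a,b)+s<r$ for some ball $B(a,r)$ in the list for $G_i$. Apply (b) for $\cB$ to all these balls, and let $W$ be the c.e.\ set of all strings produced. Then $\mu_{\cB}([W]^{\prec})=1$.

Let $W_k$ be the finite part of $W$ enumerated by stage $k$. The restrictions of $\mu_{\cB}$ to the clopen sets $[W_k]^{\prec}$ form an exhaustion. By Lemma~\ref{lem:key}, some prefix $\tau=x\uh_{\cB}m$ belongs to $W$. Let $D$ be a ball that produced $\tau$, say with $\overline{D}\subseteq G_i$. The set $[\tau]_{\cB}\smallsetminus\overline{D}$ is null, so $[\tau]_{\cB}\subseteq G_i$ a.e. That null set is also open, so it does not contain the point $x\in\supp\mu$. Hence $x\in\overline{D}\subseteq G_i$.
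\end{proof}

\begin{thm}[{Rute \cite[Theorem~5.7]{Rute}}]\label{thm:main}
Let $\cA$ and $\cB$ be cell decompositions of a computable probability space $(\cX,\mu)$. A point is $\cA$-random if and only if it is $\cB$-random.
\end{thm}

\begin{proof}
The idea is that an exhaustion of $\mu_{\cA}$, when evaluated on the cells of $\cB$, is an exhaustion of $\mu_{\cB}$.

By symmetry, it suffices to show that a $\cB$-random point $x$ is $\cA$-random. Apply Lemma~\ref{lem:locate} to the $\cA$-cells of each level $n$. This shows that $x$ has an $\cA$-name, and that for every $n$ there is an $m$ with
\begin{equation}\label{eq:inside}
[x\uh_{\cB}m]_{\cB}\subseteq[x\uh_{\cA}n]_{\cA}\quad\text{a.e.}
\end{equation}

Let $(\eta_k)$ be any exhaustion of $\mu_{\cA}$. By \eqref{eq:code}, there are uniformly $\Sigma^0_1$ sets $O_{\tau}\subseteq2^{\omega}$ with $\name_{\cA}^{-1}(O_{\tau})=[\tau]_{\cB}$ a.e. Put
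\[
\theta_k(\tau)=\eta_k(O_{\tau}).
\]
Since $\eta_k\leq\mu_{\cA}$, a Borel set whose preimage under $\name_{\cA}$ is null must be $\eta_k$-null. By (a) for $\cB$, this applies to
\[
2^{\omega}\smallsetminus O_{\varepsilon},\qquad
O_{\tau0}\cap O_{\tau1},\qquad
O_{\tau}\mathbin{\triangle}(O_{\tau0}\cup O_{\tau1}).
\]
So $\theta_k$ is a measure with $\theta_k(\varepsilon)=\eta_k(\varepsilon)$. Its values are lower semicomputable uniformly in $k$ and $\tau$, hence uniformly computable by Remark~\ref{rem:lsc}. Also $\theta_k(\tau)\leq\mu_{\cA}(O_{\tau})=\mu_{\cB}(\tau)$. Therefore $(\theta_k)$ is an exhaustion of $\mu_{\cB}$, and Lemma~\ref{lem:key} gives a $k$ with $\name_{\cB}(x)\in\supp\theta_k$.

Given $n$, choose $m$ as in \eqref{eq:inside} and let $\tau=x\uh_{\cB}m$. The set $O_{\tau}\smallsetminus[x\uh_{\cA}n]^{\prec}$ also has a null preimage, so
\[
\eta_k(x\uh_{\cA}n)\geq\eta_k(O_{\tau})=\theta_k(\tau)>0.
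\]
Thus $\name_{\cA}(x)\in\supp\eta_k$. By Lemma~\ref{lem:key}, $x$ is $\cA$-random.
\end{proof}

\section{Other tests for computable randomness}\label{sec:tests}

This section compares Definition~\ref{def:A-random} with Rute's wording. Fix a cell decomposition $\cA$. He considers five kinds of test. In each of the last three there must be a computable measure $\nu$ on $2^{\omega}$ for which the stated inequality always holds.
\begin{enumerate}
\item A \noun{martingale} is a partial computable function $M\colon{\subseteq}\,2^{<\omega}\to[0,\infty)$, defined whenever $\mu_{\cA}(\sigma)>0$, such that $M\mu_{\cA}$ is a measure. (The product is $0$ where $\mu_{\cA}$ is.) It wins on $x$ if $M(x\uh_{\cA}n)$ is unbounded.
\item A \noun{martingale with savings} is a martingale $N$ together with a partial computable $f\geq0$, defined whenever $\mu_{\cA}(\sigma)>0$ and nondecreasing along extensions, such that $f\leq N\leq f+1$. It wins on $x$ if $N(x\uh_{\cA}n)\to\infty$.
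\item An \noun{integral test} is a lower semicomputable $g\colon\cX\to[0,\infty]$ with $\int_{[\sigma]_{\cA}}g\,d\mu\leq\nu(\sigma)$. It wins on $x$ if $g(x)=\infty$.
\item A \noun{bounded Martin-L\"of test} is a sequence of uniformly $\Sigma^0_1$ sets $U_n$ with $\mu(U_n)\leq2^{-n}$ and $\mu(U_n\cap[\sigma]_{\cA})\leq2^{-n}\nu(\sigma)$. It wins on $x$ if $x$ is in every $U_n$.
\item A \noun{Solovay test} is a sequence of uniformly $\Sigma^0_1$ sets $V_n$ with $\sum_n\mu(V_n\cap[\sigma]_{\cA})\leq\nu(\sigma)$. It wins on $x$ if $x$ is in infinitely many $V_n$.
\end{enumerate}
A winning test of kind (4) is one of kind (5), with bound $2\nu$. A winning test of kind (5) gives one of kind (3), namely $g=\sum_n\mathbf{1}_{V_n}$.

\begin{lem}\label{lem:shrink}
If $x$ is $\cA$-random, then every neighborhood of $x$ contains some cell $[x\uh_{\cA}m]_{\cA}$ a.e.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:locate} to the basic balls of a small radius $r$. Any one of them that contains $x$ lies in $B(x,2r)$.
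\end{proof}

The second condition in the next proposition is \cite[Definition~5.4]{Rute}.

\begin{prop}\label{prop:agree}
A point $x$ is $\cA$-random if and only if it has an $\cA$-name, it lies in no null cell, and no test of the kinds \emph{(1)--(5)} wins on it.
\end{prop}

\begin{proof}
Let $x$ be $\cA$-random. Then it has a name and lies in no null cell. If $M$ is a martingale, then $M(\sigma)\mu_{\cA}(\sigma)$ is lower semicomputable: use the approximation $0$ until $\mu_{\cA}(\sigma)$ is seen to be positive. So $M\mu_{\cA}$ is computable by Remark~\ref{rem:lsc}, and $M$ is bounded along the name of $x$. This disposes of (1) and (2). Suppose an integral test $g$ wins on $x$. For each $K$, Lemma~\ref{lem:shrink} gives a prefix $\sigma$ of the name with $g>K$ a.e.\ on $[\sigma]_{\cA}$. Then $\nu(\sigma)\geq K\mu_{\cA}(\sigma)$, which is impossible for large $K$. This disposes of (3), and hence of (4) and (5).

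Conversely, let $x$ satisfy the second condition. It lies in no null basic ball $D$, since otherwise $g=\infty\cdot\mathbf{1}_D$ would win on it. So $x\in\supp\mu$. Its name is computably random because $\nu/\mu_{\cA}$ is a martingale for every computable measure $\nu$.
\end{proof}

Thus Theorem~\ref{thm:main} is the full theorem of \cite{Rute}. For completeness, I also show that on the support of $\mu$ each kind of test is enough by itself. This is not used elsewhere in the paper.

\begin{prop}[{compare \cite[Theorem~5.3]{Rute}}]\label{prop:each}
If $x\in\supp\mu$ has an $\cA$-name but is not $\cA$-random, then a test of each of the five kinds wins on $x$.
\end{prop}

\begin{proof}
Cells are open, so $x$ lies in no null cell. Hence some martingale $\nu/\mu_{\cA}$ wins on $x$, and we may assume $\nu(\varepsilon)\leq1$. Let $(\eta_k)$ be the exhaustion of $\mu_{\cA}$ built from $\nu$ in Lemma~\ref{lem:key}, and put $\rho_n=\mu_{\cA}-\eta_{4^n}$, so that $\rho_n(\varepsilon)\leq4^{-n}$. Let $U_n$ be the union of the cells $[\tau]_{\cA}$ with $\nu(\tau)>4^n\mu_{\cA}(\tau)$. Then $x\in U_n$. Since $\eta_{4^n}$ vanishes on all these $\tau$, we have $\mu(U_n\cap[\sigma]_{\cA})\leq\rho_n(\sigma)$. So $(U_n)$ is a test of kind (4) with bound $\sum_n2^n\rho_n$, and it yields tests of kinds (5) and (3).

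Kind (2) asks for the savings trick itself. Here is Rute's construction in closed form. Let $M=1+\nu/\mu_{\cA}$, and let $M^*(\sigma)$ be the maximum of $M$ over the prefixes of $\sigma$, including $\sigma$. On strings of positive measure put
\[
f(\varepsilon)=0,\qquad f(\sigma i)=f(\sigma)+\frac{M^*(\sigma i)}{M^*(\sigma)}-1,\qquad N=f+\frac{M}{M^*}.
\]
Whether $M^*(\sigma i)$ equals $M^*(\sigma)$ or $M(\sigma i)$, one finds
\[
N(\sigma i)-N(\sigma)=\frac{M(\sigma i)-M(\sigma)}{M^*(\sigma)}.
\]
So $N$ is a martingale with savings function $f$. It wins on $x$, since $t-1\geq\ln t$ gives $f\geq\ln(M^*/M(\varepsilon))$.
\end{proof}

\begin{example}\label{ex:support}
The condition $x\in\supp\mu$ cannot be weakened to ``$x$ lies in no null cell,'' either in Definition~\ref{def:A-random} or in Proposition~\ref{prop:each}. Let $\cX=\{p,q\}$, with all the mass at $p$. Taking every pair $(U_i,V_i)$ to be $(\cX,\varnothing)$ gives a generator. Both points have the name $000\ldots$, neither lies in a null cell, and every martingale is constant along this name. Yet the integral test $\infty\cdot\mathbf{1}_{\{q\}}$ wins on $q$, and changing the first pair to $(\{p\},\{q\})$ puts $q$ in a null cell.

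So the equivalence of the five tests in \cite[Theorem~5.3]{Rute} should be read as a statement about points of the support. Rute's definition is not affected, since it rejects a point as soon as a test of any kind wins on it.
\end{example}

\section{Exhaustions and isomorphisms}\label{sec:iso}

Every computable probability space has a generator (Hoyrup and Rojas \cite{HR}), and hence a cell decomposition. In view of Theorem~\ref{thm:main}, call a point \noun{computably random} if it is random with respect to some, or equivalently every, decomposition. Rute \cite[Theorem~5.8]{Rute} described these points without cells, using integral tests bounded by a measure. Definition~\ref{def:exh} makes sense on any computable probability space, and it gives a description in terms of measures alone.

\begin{thm}\label{thm:free}
A point $x$ of $(\cX,\mu)$ is computably random if and only if $x\in\bigcup_k\supp\mu_k$ for every exhaustion $(\mu_k)$ of $\mu$.
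\end{thm}

\begin{proof}
Fix a cell decomposition $\cA$.

($\Rightarrow$) By Remark~\ref{rem:lsc}, the measures $\sigma\mapsto\mu_k([\sigma]_{\cA})$ form an exhaustion of $\mu_{\cA}$. So some $\mu_k$ is positive on every cell containing $x$. By Lemma~\ref{lem:shrink}, it is positive on every neighborhood of $x$.

($\Leftarrow$) The constant exhaustion shows that $x\in\supp\mu$. Next, let $G$ be the union of the cells of some level. Form the sets $W_k$ for $G$ and $\cA$ as in the proof of Lemma~\ref{lem:locate}. The restrictions of $\mu$ to the sets $\bigcup_{\tau\in W_k}[\tau]_{\cA}$ form an exhaustion, and each has its support in a finite union of sets $\overline{D}\subseteq G$. So $x\in G$. It follows that $x$ has an $\cA$-name.

Finally, let $(\eta_k)$ be an exhaustion of $\mu_{\cA}$. By the Radon--Nikodym theorem, $\eta_k$ has a density $h_k\colon2^{\omega}\to[0,1]$ with respect to $\mu_{\cA}$. Let $\mu_k\leq\mu$ be the measure with density $h_k\circ\name_{\cA}$. Then $\mu_k(U)=\eta_k(O)$ for $U$ and $O$ as in \eqref{eq:code}, so $(\mu_k)$ is an exhaustion of $\mu$. Choose $k$ with $x\in\supp\mu_k$. Then $\eta_k(x\uh_{\cA}n)=\mu_k([x\uh_{\cA}n]_{\cA})>0$ for all $n$. By Lemma~\ref{lem:key}, the name of $x$ is computably random.
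\end{proof}

A \noun{morphism} $T\colon(\cX,\mu)\to(\cY,\kappa)$ is a measure-preserving partial map with two properties. Its domain is the intersection of uniformly $\Sigma^0_1$ sets of measure one, and from a $\Sigma^0_1$ set $V\subseteq\cY$ one can compute a $\Sigma^0_1$ set $U\subseteq\cX$ with $T^{-1}(V)=U\cap\dom T$. (For the equivalent formulation by Cauchy names, see \cite[Section~7]{Rute}.) It is an \noun{isomorphism} if there is a morphism $S$ in the other direction such that $S\circ T$ and $T\circ S$ are the identity almost everywhere.

\begin{cor}[{Rute \cite[Theorem~7.11]{Rute}}]\label{cor:iso}
Let $T\colon(\cX,\mu)\to(\cY,\kappa)$ be an isomorphism. A point $x\in\supp\mu$ is computably random if and only if $T(x)$ is defined and computably random.
\end{cor}

\begin{proof}
Let $x$ be computably random. Then $x\in\dom T$ by Lemma~\ref{lem:locate}. Let $(\kappa_k)$ be an exhaustion of $\kappa$. The images $\mu_k$ of these measures under $S$ form an exhaustion of $\mu$, so $x\in\supp\mu_k$ for some $k$. If $V$ is a basic ball containing $T(x)$, then $T^{-1}(V)$ is a.e.\ equal to an open set containing $x$. Hence $\kappa_k(V)=\mu_k(T^{-1}(V))>0$. So $T(x)\in\supp\kappa_k$, and $T(x)$ is computably random by Theorem~\ref{thm:free}.

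Conversely, if $T(x)$ is computably random, then $S(T(x))$ is defined and computably random by what was just shown. The map $S\circ T$ is continuous on its domain, and every neighborhood of $x\in\supp\mu$ contains points that it fixes. So $S(T(x))=x$.
\end{proof}

Here too the restriction to the support is needed, as the constant map with value $p$ in Example~\ref{ex:support} shows.

\section{Further directions}\label{sec:further}

Rute \cite{Rute2} later used invariance under isomorphisms to prove that every computably random point in the target of a morphism has a computably random preimage. Can exhaustions shorten that proof as well?

The recursion in Lemma~\ref{lem:key} never divides by the measure of a cylinder and never has to decide an inequality between reals. This suggests trying it under resource bounds, where Figueira and Nies \cite{FN} have proved base invariance for polynomial-time randomness. Which bounds on the enumeration in Definition~\ref{def:cells}\,(b) would give a polynomial-time version of Theorem~\ref{thm:main}?

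\end{document}
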